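\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,palatino}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\ave}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Weighted estimates on product spaces via $A_2$ majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted and mixed-norm estimates of Airta, Li, Martikainen and Vuorinen for general bilinear bi-parameter Calder\'on--Zygmund operators $T$. All of the estimates are deduced from one inequality: if $\sigma_1,\sigma_2,\sigma_3$ are bi-parameter $A_2$ weights, $|f|\le\sigma_1$ and $|g|\le\sigma_2$, then $\int |T(f,g)|\sigma_3\lesssim\int\sigma_1\sigma_2\sigma_3$. This inequality is proved for all dyadic model operators at once, using a greedy selection of large subsets of rectangles and H\"older's inequality.
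\end{abstract}

\maketitle

\section{Introduction}
A bilinear singular integral operator (SIO) is given, away from the singularity of its kernel, by
$$
T(f,g)(x)=\iint K(x,y,z)f(y)g(z)\ud y\ud z.
$$
In the one-parameter theory \cite{GT} the kernel is singular only when $x=y=z$. In the bi-parameter theory the underlying space is a product $\R^n\times\R^m$, and a singularity occurs as soon as the three points agree in one of the two factors. Linear operators of product type go back to R. Fefferman--Stein \cite{RFS} and Journ\'e \cite{Jo}. Bilinear bi-parameter multipliers, which govern Leibniz rules for partial fractional derivatives, were studied by Muscalu--Pipher--Tao--Thiele \cite{MPTT}.

The general class of bilinear bi-parameter Calder\'on--Zygmund operators (CZOs), that is, SIOs satisfying $T1$ conditions, was introduced by Li--Martikainen--Vuorinen \cite{LMV}. They represented these operators with dyadic shifts, partial paraproducts and full paraproducts, and they proved weighted estimates when the full paraproducts vanish. Airta--Li--Martikainen--Vuorinen \cite{ALMV} then handled the general case. Our purpose is to give a simple proof of their main theorem.

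\begin{thm}\label{thm:main}
Let $T$ be a bilinear bi-parameter CZO in the sense of \cite{LMV}. Suppose $1<p,q<\infty$ and $1/r=1/p+1/q$. If $w_1\in A_p(\R^n\times\R^m)$, $w_2\in A_q(\R^n\times\R^m)$ and $w=w_1^{r/p}w_2^{r/q}$, then
$$
\|T(f,g)\|_{L^r(w)}\le C([w_1]_{A_p},[w_2]_{A_q})\|f\|_{L^p(w_1)}\|g\|_{L^q(w_2)}.
$$
Moreover, if $1<p_i,q_i\le\infty$ and $1/r_i=1/p_i+1/q_i>0$ for $i=1,2$, then
$$
\|T(f,g)\|_{L^{r_1}(\R^n;L^{r_2}(\R^m))}\lesssim\|f\|_{L^{p_1}(\R^n;L^{p_2}(\R^m))}\|g\|_{L^{q_1}(\R^n;L^{q_2}(\R^m))}.
$$
\end{thm}

As usual, the estimates are stated for bounded and compactly supported $f$ and $g$, and they extend by density when the exponents are finite. In \cite{ALMV} the case $r_2<1$, $\infty\in\{p_1,q_1\}$ was excluded. It was settled later in \cite{LMV2}, and here it needs no separate argument.

We deduce Theorem \ref{thm:main} from the following inequality, in which there are no exponents and no relation is assumed between the three weights.

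\begin{thm}\label{thm:maj}
Let $T$ be as above and $\sigma_1,\sigma_2,\sigma_3\in A_2(\R^n\times\R^m)$. If $|f|\le\sigma_1$ and $|g|\le\sigma_2$, then
$$
\int|T(f,g)|\,\sigma_3\le C([\sigma_1]_{A_2},[\sigma_2]_{A_2},[\sigma_3]_{A_2})\int\sigma_1\sigma_2\sigma_3.
$$
\end{thm}

\subsection{Comparison with earlier proofs}
The proof in \cite{LMV, ALMV} treats each kind of model operator with its own tools. Shifts use lower square function estimates for $A_\infty$ weights. Partial paraproducts use one-parameter sparse domination and $A_\infty$ extrapolation. Full paraproducts use a Muckenhoupt--Wheeden theorem for product $\BMO$ and weighted $H^1$-$\BMO$ duality. Bilinear extrapolation then gives the full range, and the mixed norms require operator-valued analysis. The subsequent work \cite{LMV2} proves a more general $n$-linear $m$-parameter theorem. It relies on multilinear square functions, iterated lower square function estimates, R. Fefferman's theorem on the strong maximal function with respect to an $A_\infty$ measure, and the end-point multilinear extrapolation of \cite{LMMOV}.

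None of these tools is used below. Like the earlier proofs, ours starts from the dyadic representation of $T$, which is an identity and involves no weights. The only other inputs are classical one-parameter bounds for the maximal function and the dyadic square function.

The idea is as follows. The basic obstacle in the bilinear theory is that $w$ belongs only to $A_{2r}$, so that square function estimates cannot be applied to the dual function. In Theorem \ref{thm:maj} each of the three functions comes with an $A_2$ weight of its own. We show that if $|f|\le\sigma\in A_2$, then the square functions of $f$ are \emph{pointwise} bounded by $C\sigma$ once a small portion of every rectangle is discarded. The $\BMO$ coefficients of the paraproducts behave like a fourth function, with majorant $1$. The four exceptional portions cover at most half of any rectangle, and on the remaining half we apply H\"older's inequality. Rubio de Francia's algorithm then supplies the majorants needed for Theorem \ref{thm:main}.

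Several ingredients are borrowed. The selection in Lemma \ref{lem:select} is the greedy algorithm of Rey \cite[Section 3]{Rey}, who applies it to the counting function $\sum_R1_R$ of a Carleson family. Describing $\BMO$ sequences by means of large subsets of cubes is an idea of Frazier--Jawerth \cite{FJ}. Hybrids of square and maximal functions are standard, see \cite{MPTT, HPW}, and Barron--Pipher \cite{BP} combine bi-parameter square functions with sparse families. Proposition \ref{prop:norm} is the usual extrapolation argument \cite{RdF, CMP}, and $A_p$ majorants in lattices are studied e.g. by Rutsky \cite{Ru}. Our contribution is to run the selection on square functions divided by a majorant, and to organise the proof around Theorem \ref{thm:maj}.

Two by-products, not needed for Theorem \ref{thm:main}, are short proofs of the Muckenhoupt--Wheeden theorem of \cite{ALMV} (Remark \ref{rem:MW}) and of the bilinear bi-parameter case of the main estimate of \cite{LMV2} (Remark \ref{rem:gen}). We do not consider the commutator estimates of \cite{ALMV}.

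\section{Notations and preliminaries}

\subsection*{Basic notation}
Implicit constants may depend on $T$, the dimensions and the exponents, and in a non-decreasing way on the constants of the weights. They never depend on dyadic grids or complexities. We write $x=(x_1,x_2)\in\R^n\times\R^m$, $\ave{f}_A=\fint_Af=|A|^{-1}\int_Af$ and $L^sL^t=L^s(\R^n;L^t(\R^m))$. A superscript $1$ or $2$ on a one-parameter operator indicates the variable in which it acts.

A rectangle is a product $R=K\times V$ of axis-parallel cubes $K\subset\R^n$ and $V\subset\R^m$. The shadow of a family $\calF$ of rectangles is $\sh\calF=\bigcup_{R\in\calF}R$.

\subsection*{Haar functions}
Let $\calD=\calD^n\times\calD^m$ be a product of dyadic grids. For a dyadic cube $I$ we let $I^{(k)}$ be its $k$th ancestor, $h_I$ any of its $L^2$ normalised cancellative Haar functions, and $h_I^0=|I|^{-1/2}1_I$. The martingale differences and their blocks are
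$$
\Delta_Ig=\sum_{J^{(1)}=I}(\ave{g}_J-\ave{g}_I)1_J,\qquad \Delta_{K,k}g=\sum_{I^{(k)}=K}\Delta_Ig.
$$
If $I^{(k)}=K$, then $\langle g,h_I\rangle=\langle\Delta_{K,k}g,h_I\rangle$. The cubes in one block are disjoint, and so $\sum_K|\Delta_{K,k}g|^2=\sum_I|\Delta_Ig|^2$ for every $k$.

\subsection*{Weights}
Unless stated otherwise, $A_p$ is the bi-parameter class. Thus, with suprema over all rectangles,
$$
[w]_{A_p}=\sup_R\ave{w}_R\ave{w^{1-p'}}_R^{p-1}\quad(1<p<\infty),\qquad [w]_{A_1}=\sup_R\ave{w}_R\|w^{-1}\|_{L^\infty(R)}.
$$
We take weights to be positive and finite everywhere. Directly from the definitions, $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{p'-1}$ and
\begin{equation}\label{eq:quot}
[u/v]_{A_2}\le[u]_{A_1}[v]_{A_1}.
\end{equation}
By Lebesgue differentiation, almost all slices $w(x_1,\cdot)$ and $w(\cdot,x_2)$ of $w\in A_p$ are one-parameter $A_p$ weights with constant at most $[w]_{A_p}$.

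\subsection*{Square functions and maximal functions}
Let $M^1$ and $M^2$ be the Hardy--Littlewood maximal operators in the two variables, and let $Mf=\sup_R1_R\ave{|f|}_R\le M^1M^2f$ be the strong maximal function. We use three classical facts.
\begin{enumerate}
\item[(a)] If $1<p<\infty$ and $w\in A_p$, then $M^1$, $M^2$ and $M$ are bounded on $L^p(w)$. This is Muckenhoupt's theorem \cite{Mu} applied to the slices.
\item[(b)] If $w\in A_2$, then $\sum_K\|\Delta_{K,k}^if\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2$ for $i=1,2$, uniformly in $k$. This is the one-parameter $A_2$ bound for the dyadic square function (see e.g. \cite{CMP2}) applied to the slices.
\item[(c)] $M$ is bounded on $L^sL^t$ if $1<s<\infty$ and $1<t\le\infty$. Indeed, $M^2$ is clearly bounded. For $M^1$ and $t<\infty$ this is the Fefferman--Stein inequality \cite{FS, Ba}. For $t=\infty$ one moves the supremum in $x_2$ inside $M^1$.
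\end{enumerate}

\subsection*{Singular integrals}
We need to know about CZOs only that they are averages of model forms, which we now recall from \cite[Section 4]{LMV}. Fix complexities $k_j,v_j\ge0$, $j=1,2,3$. Given $R=K\times V\in\calD$, the cubes $I_j$ and $J_j$ always satisfy $I_j^{(k_j)}=K$ and $J_j^{(v_j)}=V$.

In each parameter a model form has one of two structures.
\begin{itemize}
\item In a \emph{shift structure} we have functions $\tilde h_{I_j}\in\{h_{I_j},h_{I_j}^0\}$, with $\tilde h_{I_j}=h_{I_j}$ for two fixed indices $j$.
\item In a \emph{paraproduct structure} the complexities are zero and we have functions $u_{j,K}$, with $u_{j,K}=h_K$ for one fixed index $j$ and $u_{j,K}=1_K/|K|$ for the other two.
\end{itemize}
We call these fixed indices the \emph{cancellative indices} of the parameter. They may differ between the two parameters. A model form is a sum $\Lambda(f_1,f_2,f_3)=\sum_{R\in\calD}\Lambda_R$ of one of the following three kinds.

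A \emph{shift} has
$$
\Lambda_R=\sum_{(I_j),(J_j)}a_{R,(I_j),(J_j)}\prod_{j=1}^3\langle f_j,\tilde h_{I_j}\otimes\tilde h_{J_j}\rangle,\qquad |a_{R,(I_j),(J_j)}|\le\frac{\prod_j|I_j|^{1/2}|J_j|^{1/2}}{|K|^2|V|^2}.
$$
A \emph{partial paraproduct} has, possibly after interchanging the two parameters,
$$
\Lambda_R=\sum_{(I_j)}a_{R,(I_j)}\prod_{j=1}^3\langle f_j,\tilde h_{I_j}\otimes u_{j,V}\rangle,\qquad \sum_{V\subset V_0}|a_{K\times V,(I_j)}|^2\le\frac{\prod_j|I_j|}{|K|^4}|V_0|
$$
for all $K$, $(I_j)$ and $V_0\in\calD^m$. A \emph{full paraproduct} has
$$
\Lambda_R=a_R\prod_{j=1}^3\langle f_j,u_{j,K}\otimes u_{j,V}\rangle,\qquad\sum_{R\subset\Omega}|a_R|^2\le|\Omega|
$$
for all open sets $\Omega$, and hence, by outer regularity, for all shadows $\Omega$.

The representation theorem \cite[Theorem 1.3]{LMV} states that for a CZO $T$ and bounded, compactly supported $f_1,f_2,f_3$,
\begin{equation}\label{eq:rep}
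\langle T(f_1,f_2),f_3\rangle=C_T\,\mathbb{E}_\omega\sum_{k,v}\alpha_{k,v}\Lambda_\omega^{k,v}(f_1,f_2,f_3).
\end{equation}
Here the numbers $\alpha_{k,v}>0$ are summable, and each $\Lambda_\omega^{k,v}$ is a sum of boundedly many model forms on a random product grid $\calD_\omega$.

\section{Large subsets of rectangles}

Call a measurable set $E\subset R$ \emph{large} if $|R\setminus E|\le|R|/8$. The next lemma turns $L^2$ bounds over shadows into a pointwise bound.

\begin{lem}\label{lem:select}
Let $w\in A_p$, $1<p<\infty$, and let $\calR$ be a finite family of rectangles. Suppose that to every $\calF\subset\calR$ there corresponds a measurable function $\Phi_\calF\ge0$, that $\Phi_\emptyset=0$, that $\Phi_\calF\le\Phi_{\calF'}$ whenever $\calF\subset\calF'$, and that
$$
\int\Phi_\calF^2\,w\lesssim w(\sh\calF),\qquad\calF\subset\calR.
$$
Then there are large sets $E_R\subset R$, $R\in\calR$, such that for every $x$,
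$$
\Phi_{\calR(x)}(x)\lesssim1,\qquad\text{where }\calR(x)=\{R\in\calR\colon x\in E_R\}.
$$
\end{lem}

\begin{proof}
Let $\emptyset\ne\calF\subset\calR$ and $B=\{\Phi_\calF>\lambda\}$. By (a) and Chebyshev's inequality,
$$
w(\{M1_B>1/8\})\lesssim w(B)\lesssim\lambda^{-2}w(\sh\calF).
$$
Fix $\lambda\lesssim1$, independently of $\calF$, so that the left side is smaller than $w(\sh\calF)$. Then $M1_B\le1/8$ at some point of some $R\in\calF$. In other words, every non-empty $\calF\subset\calR$ contains a rectangle $R$ for which $R\cap\{\Phi_\calF\le\lambda\}$ is large.

Starting from $\calF_1=\calR$, choose such a rectangle $R_i\in\calF_i$ and set
$$
E_{R_i}=R_i\cap\{\Phi_{\calF_i}\le\lambda\},\qquad\calF_{i+1}=\calF_i\setminus\{R_i\},
$$
until no rectangles remain. Given $x$ with $\calR(x)\ne\emptyset$, let $i$ be the least index with $x\in E_{R_i}$. Then $\calR(x)\subset\calF_i$, and so $\Phi_{\calR(x)}(x)\le\Phi_{\calF_i}(x)\le\lambda$.
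\end{proof}

We apply the lemma to coefficients and to functions. For the coefficients, take $w=1$ and $\Phi_\calF=(\sum_{R\in\calF}\beta_R^21_R)^{1/2}$.

\begin{cor}\label{cor:coef}
Let $\calR$ be finite, and let $\beta_R\ge0$ satisfy $\sum_{R\in\calF}\beta_R^2|R|\le|\sh\calF|$ for all $\calF\subset\calR$. Then there are large sets $E_R\subset R$ with $\sum_{R\in\calR}\beta_R^21_{E_R}\lesssim1$.
\end{cor}

For the functions we need a family of square functions. In the first parameter make one of the two choices
\begin{equation}\label{eq:choice}
D_Kg=\Delta_{K,k}g\ \text{ and }\ s=2,\qquad\text{or}\qquad D_Kg=1_Kg\ \text{ and }\ s=\infty,
\end{equation}
where $k\ge0$ is fixed. In the second parameter choose operators $D_V$ and an exponent $t$ in the same way. For $R=K\times V\in\calD$ and $y\in K$ put
$$
F_R(y)=\fint_V|D_K^1D_V^2f(y,z)|\ud z,
$$
and for a finite $\calF\subset\calD$ define
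$$
S_\calF f(x)=\Big\|\fint_K\big\|1_\calF(R)1_R(x)F_R(y)\big\|_{\ell^t_V}\ud y\Big\|_{\ell^s_K}.
$$
The subscripts show the index over which each sequence norm is taken. Clearly, $S_\calF f$ increases with $\calF$.

\begin{cor}\label{cor:func}
Let $|f|\le\sigma\in A_2$ and let $\calR\subset\calD$ be finite. Then there are large sets $E_R\subset R$, $R\in\calR$, such that for every $x$,
$$
S_{\calR(x)}f(x)\lesssim\sigma(x),\qquad\text{where }\calR(x)=\{R\in\calR\colon x\in E_R\}.
$$
\end{cor}

\begin{proof}
We first check that $S_\calF$ is bounded on $L^2(w)$ for $w\in A_2$. Set $Ng=\|M^2D_V^2g\|_{\ell^t_V}$. This operator is bounded on $L^2(w)$: if $t=\infty$, then $Ng\le M^2g$, and if $t=2$, we use (a) and (b). By definition,
$$
S_\calF f\le\|M^1ND_K^1f\|_{\ell^s_K}.
$$
If $s=\infty$, the right side is at most $M^1Nf$, and (a) applies. If $s=2$, the square of its $L^2(w)$ norm is
$$
\sum_K\|M^1N\Delta_{K,k}^1f\|_{L^2(w)}^2\lesssim\sum_K\|\Delta_{K,k}^1f\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2.
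$$

Now $F_R$ depends only on $f1_R$, so $S_\calF f=S_\calF(f1_{\sh\calF})$. Using the bound just proved with $w=\sigma^{-1}\in A_2$, we get
$$
\int\Big(\frac{S_\calF f}{\sigma}\Big)^2\sigma=\int(S_\calF f)^2\sigma^{-1}\lesssim\int_{\sh\calF}|f|^2\sigma^{-1}\le\sigma(\sh\calF).
$$
It remains to apply Lemma \ref{lem:select} with the weight $\sigma$ and $\Phi_\calF=S_\calF f/\sigma$.
\end{proof}

\begin{rem}\label{rem:MW}
Lemma \ref{lem:select} also gives the product space version of the Muckenhoupt--Wheeden theorem proved in \cite{ALMV}: the finiteness of
$$
\sup_\Omega\frac1{w(\Omega)}\sum_{R\subset\Omega}|a_R|^2\ave{w}_R,
$$
and its size up to constants, do not depend on $w\in A_\infty=\bigcup_pA_p$. Suppose the supremum is at most $1$ for $w$, and let $\nu\in A_\infty$. For a finite family of dyadic rectangles in $\Omega$, the lemma gives large sets with $\sum_R|a_R|^21_{E_R}/|R|\lesssim1$. Integrate this against $\nu$ over $\Omega$, and use that $\nu(R)\lesssim\nu(E_R)$ by the $A_p$ condition and H\"older's inequality.
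\end{rem}

\section{Proof of Theorem \ref{thm:maj}}

\begin{prop}\label{prop:model}
Let $\Lambda$ be any model form, and let $|f_j|\le\sigma_j\in A_2$ for $j=1,2,3$. Then
$$
\sum_{R\in\calD}|\Lambda_R|\lesssim\int\sigma_1\sigma_2\sigma_3.
$$
\end{prop}

\begin{proof}
It is enough to sum over a finite family $\calR\subset\calD$. Below, $R=K\times V$ always belongs to $\calR$. The statement is symmetric in the two parameters, so we may assume that a partial paraproduct has its shift structure in $\R^n$.

\textbf{Step 1: a common form.} For $j=1,2,3$ choose $D_{j,K}$ and $s_j$ as in \eqref{eq:choice}. We take the first option, with $k=k_j$, if $j$ is a cancellative index of the first parameter, and the second option otherwise. Choose $D_{j,V}$ and $t_j$ likewise in the second parameter. Let $F_{j,R}$ and $S_{j,\calF}f_j$ be the resulting objects for $f_j$. Define $s_0$ and $t_0$ by
$$
\sum_{j=0}^3\frac1{s_j}=\sum_{j=0}^3\frac1{t_j}=1.
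$$

The pairings in $\Lambda_R$ do not change if $f_j$ is replaced by $D_{j,K}^1D_{j,V}^2f_j$. After this replacement we take absolute values inside all integrals and use $|\tilde h_I|=|I|^{-1/2}1_I$. With $y=(y_1,y_2,y_3)\in K^3$ this gives
\begin{equation}\label{eq:common}
|\Lambda_R|\le|R|\fint_{K^3}\beta_R(y)\prod_{j=1}^3F_{j,R}(y_j)\ud y,
\end{equation}
where $\beta_R(y)$ and $(s_0,t_0)$ are as follows:
$$
\begin{array}{lll}
\text{shift:}&\beta_R=1,&(\infty,\infty),\\[3pt]
\text{partial paraproduct:}&\beta_R(y)=|a_{R,(I_j)}|\,|K|^2|V|^{-1/2}\prod_j|I_j|^{-1/2},&(\infty,2),\\[3pt]
\text{full paraproduct:}&\beta_R=|a_R|\,|R|^{-1/2},&(2,2).
\end{array}
$$
In the middle row $I_j$ is the cube that contains $y_j$.

\textbf{Step 2: four large sets.} There are large sets $E_R^0(y)\subset R$, $y\in K^3$, such that $b_R(x,y)=\beta_R(y)1_{E_R^0(y)}(x)$ satisfies
\begin{equation}\label{eq:coef}
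\Big\|\sup_{y\in K^3}\|b_R(x,y)\|_{\ell^{t_0}_V}\Big\|_{\ell^{s_0}_K}\lesssim1\qquad\text{for all }x.
\end{equation}
For a shift take $E_R^0=R$. For a full paraproduct this is Corollary \ref{cor:coef}, and the sets do not depend on $y$. For a partial paraproduct fix $K$ and $(I_j)$, and apply Corollary \ref{cor:coef} to the rectangles of $\calR$ whose first side is $K$. Its hypothesis follows by summing the bound $\sum_{V\subset V_0}\beta_{K\times V}(y)^2|V|\le|V_0|$ over the maximal second sides $V_0$ of the rectangles in $\calF$. In all cases the sets depend on $y$ only through the finitely many triples $(I_j)$.

For $j=1,2,3$, Corollary \ref{cor:func} gives large sets $E_R^j\subset R$ such that
\begin{equation}\label{eq:func}
\Big\|\fint_K\big\|1_{E_R^j}(x)F_{j,R}(y_j)\big\|_{\ell^{t_j}_V}\ud y_j\Big\|_{\ell^{s_j}_K}\lesssim\sigma_j(x)\qquad\text{for all }x.
\end{equation}
Indeed, the left side is exactly $S_{j,\calR(x)}f_j(x)$ with $\calR(x)=\{R\colon x\in E_R^j\}$.

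\textbf{Step 3: H\"older's inequality.} We have $|R|\le2|E_R^0(y)\cap E_R^1\cap E_R^2\cap E_R^3|$ for every $y$. Hence \eqref{eq:common} yields
$$
\sum_{R\in\calR}|\Lambda_R|\le2\int\sum_K\fint_{K^3}\sum_Vb_R(x,y)\prod_{j=1}^31_{E_R^j}(x)F_{j,R}(y_j)\ud y\ud x.
$$
Fix $x$. By H\"older's inequality in $V$, the term corresponding to $K$ is at most
$$
\sup_{y\in K^3}\|b_R(x,y)\|_{\ell_V^{t_0}}\prod_{j=1}^3\fint_K\big\|1_{E_R^j}(x)F_{j,R}(y_j)\big\|_{\ell_V^{t_j}}\ud y_j.
$$
By H\"older's inequality in $K$, together with \eqref{eq:coef} and \eqref{eq:func}, the sum of these terms is at most $C\sigma_1(x)\sigma_2(x)\sigma_3(x)$.
\end{proof}

By \eqref{eq:rep} and Proposition \ref{prop:model},
$$
|\langle T(f,g),f_3\rangle|\lesssim\int\sigma_1\sigma_2\sigma_3
$$
for every bounded, compactly supported $f_3$ with $|f_3|\le\sigma_3$. The supremum of the left side over such $f_3$ equals $\int|T(f,g)|\sigma_3$. This proves Theorem \ref{thm:maj}. \qed

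\section{Proof of Theorem \ref{thm:main}}

Let $X$ be one of the spaces in (a) or (c), and let $\|M\|$ be the norm of $M$ on $X$. For $0\ne f\in X$, Rubio de Francia's algorithm is
$$
\calA_Xf=\sum_{i=0}^\infty\frac{M^{\circ i}f}{(2\|M\|)^i},
$$
where $M^{\circ i}$ is the $i$th iterate of $M$ and $M^{\circ0}f=|f|$. Since $M\calA_Xf\le2\|M\|\calA_Xf$, we have
\begin{equation}\label{eq:RdF}
|f|\le\calA_Xf,\qquad\|\calA_Xf\|_X\le2\|f\|_X,\qquad[\calA_Xf]_{A_1}\lesssim1.
\end{equation}

\begin{prop}\label{prop:norm}
Let $Y=L^r(w)$ with $w\in A_{2r}$, or let $Y=L^{r_1}L^{r_2}$, where $1/2<r,r_1,r_2<\infty$. If $|f|\le\sigma_1\in A_2$ and $|g|\le\sigma_2\in A_2$, then
$$
\|T(f,g)\|_Y\lesssim\|\sigma_1\sigma_2\|_Y.
$$
\end{prop}

\begin{proof}
We may assume that the right side is finite. Let $X=L^{2r}(w)$ or $X=L^{2r_1}L^{2r_2}$, so that $\|F\|_Y=\||F|^{1/2}\|_X^2$. Its dual under the pairing $\int FH$ is
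$$
X'=L^{(2r)'}(w^{1-(2r)'})\qquad\text{or}\qquad X'=L^{(2r_1)'}L^{(2r_2)'}.
$$
By (a) and (c), $M$ is bounded on both $X$ and $X'$. Given $H\ge0$ with $\|H\|_{X'}=1$, set $u=\calA_{X'}H$ and $v=\calA_X((\sigma_1\sigma_2)^{1/2})$. By \eqref{eq:quot} we may use Theorem \ref{thm:maj} with $\sigma_3=u/v$. As $\sigma_1\sigma_2\le v^2$, this gives $\int|T(f,g)|u/v\lesssim\int uv$. Therefore
$$
\int|T(f,g)|^{1/2}H\le\Big(\int|T(f,g)|\frac uv\Big)^{1/2}\Big(\int uv\Big)^{1/2}\lesssim\int uv\le4\|(\sigma_1\sigma_2)^{1/2}\|_X.
$$
Take the supremum over $H$ and square.
\end{proof}

To prove Theorem \ref{thm:main} it remains to choose the majorants. We may assume that $f,g\ne0$.

\textbf{Weighted estimates.} Since $r/p+r/q=1$ and $r/p'+r/q'=2r-1$, H\"older's inequality gives
$$
\ave{w}_R\le\ave{w_1}_R^{r/p}\ave{w_2}_R^{r/q},\qquad\ave{w^{-1/(2r-1)}}_R^{2r-1}\le\ave{w_1^{1-p'}}_R^{r/p'}\ave{w_2^{1-q'}}_R^{r/q'}.
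$$
Thus $[w]_{A_{2r}}\le[w_1]_{A_p}^{r/p}[w_2]_{A_q}^{r/q}$. Take $\sigma_1=\calA_{L^p(w_1)}f$ and $\sigma_2=\calA_{L^q(w_2)}g$, which belong to $A_1\subset A_2$. By Proposition \ref{prop:norm}, H\"older's inequality and \eqref{eq:RdF},
$$
\|T(f,g)\|_{L^r(w)}\lesssim\|\sigma_1\sigma_2\|_{L^r(w)}\le4\|f\|_{L^p(w_1)}\|g\|_{L^q(w_2)}.
$$

\textbf{Mixed norms with $p_1,q_1<\infty$.} The same argument applies with $\sigma_1=\calA_{L^{p_1}L^{p_2}}f$ and $\sigma_2=\calA_{L^{q_1}L^{q_2}}g$. Note that (c) allows $p_2=\infty$ or $q_2=\infty$.

\textbf{Mixed norms with $\infty\in\{p_1,q_1\}$.} Proposition \ref{prop:norm} treats $f$ and $g$ alike, so suppose that $p_1=\infty$. Then $q_1=r_1\in(1,\infty)$. Keep $\sigma_2=\calA_{L^{q_1}L^{q_2}}g$. The one-parameter version of the algorithm in $L^{q_1}(\R^n)$ gives a weight $G=G(x_1)$ with
$$
\|\sigma_2(x_1,\cdot)\|_{L^{q_2}}\le G(x_1),\qquad\|G\|_{L^{q_1}}\le4\|g\|_{L^{q_1}L^{q_2}},\qquad[G]_{A_1(\R^n)}\lesssim1.
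$$
As a function on $\R^n\times\R^m$, $G$ is a bi-parameter $A_1$ weight. Put
$$
\sigma_1=G^{-1}\calA_{L^{q_1}L^{p_2}}(fG).
$$
Then $|f|\le\sigma_1$, and $[\sigma_1]_{A_2}\lesssim1$ by \eqref{eq:quot}. H\"older's inequality in $x_2$ gives
$$
\|\sigma_1\sigma_2\|_{L^{r_1}L^{r_2}}\le\|\sigma_1G\|_{L^{q_1}L^{p_2}}\le2\|fG\|_{L^{q_1}L^{p_2}}\le8\|f\|_{L^\infty L^{p_2}}\|g\|_{L^{q_1}L^{q_2}}.
$$
Proposition \ref{prop:norm} now completes the proof of Theorem \ref{thm:main}. \qed

\begin{rem}\label{rem:gen}
A different choice of majorants recovers the genuinely bilinear estimate
$$
\|T(f,g)\mu_1\mu_2\|_{L^r}\lesssim\|f\mu_1\|_{L^p}\|g\mu_2\|_{L^q},\qquad1<p,q\le\infty,\quad\frac1r=\frac1p+\frac1q>0,
$$
of \cite{LMV2}. By \cite[Section 3]{LMV2}, the joint weight condition of that paper is equivalent to
$$
\mu_1^{-p'}\in A_{2p'},\qquad\mu_2^{-q'}\in A_{2q'},\qquad(\mu_1\mu_2)^r\in A_{2r}.
$$
By Proposition \ref{prop:norm} and H\"older's inequality, it suffices to find an $A_2$ majorant $\sigma_1$ of $f$ with $\|\sigma_1\mu_1\|_{L^p}\le2\|f\mu_1\|_{L^p}$, and likewise for $g$.

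If $p=\infty$, take $\sigma_1=\|f\mu_1\|_{L^\infty}\mu_1^{-1}$. If $p<\infty$, we use Jones' factorisation, which says that the $A_s$ weights are the products $uv^{1-s}$ with $u,v\in A_1$. For rectangles see \cite[Chapter IV]{GCRF}. Write $\mu_1^{-p'}=uv^{1-2p'}$. Then $\mu_1^p=v^p\rho$ with $\rho=vu^{1-p}\in A_p$, and $\sigma_1=v^{-1}\calA_{L^p(\rho)}(fv)$ has the required properties.
\end{rem}

\end{document}
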